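\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmtw}{Theorem 2}
\newtheorem*{thmminor}{Theorem 3}
\def\G {{\cal G}}
\def\A {{\cal A}}
\def\Z {\mathbb{Z}}
\def\one {\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Graphs with an excluded projective-planar minor and large odd-girth
are almost bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that odd-girth $(4k+1)(\lceil 2/\varepsilon\rceil+1)$ forces a graph
with tree-width at most $k$ to have circular chromatic number at most
$2+\varepsilon$. For $k\ge2$ and $0<\varepsilon<1$, this is optimal up to an
absolute constant factor. We also prove that large odd-girth forces circular
chromatic number close to $2$ in a minor-closed class if and only if the class
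omits some projective-planar graph, and that odd-girth $O(1/\varepsilon)$ then
suffices.
\end{abstract}

\section{Introduction}

A graph without short odd cycles is locally bipartite, yet its chromatic number
can be arbitrarily large~\cite{Erd59}. One may ask in which classes of graphs
the absence of short cycles brings the circular chromatic number close to $2$.
If all short cycles are forbidden, this happens in every proper minor-closed
class, by a theorem of Galluccio, Goddyn and Hell~\cite{GGH01}. If only the
short odd cycles are forbidden, the answer depends on the class.
Youngs~\cite{You96} showed that non-bipartite quadrangulations of the
projective plane are $4$-chromatic, and their \emph{odd-girth} (the minimum
length of an odd cycle) can be arbitrarily large.

Positive results are known for planar graphs~\cite{KlZh00,Zhu01a} and for
series-parallel graphs~\cite{PaZh02}. Graphs embedded in a fixed orientable
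surface were treated by Hutchinson~\cite{Hut95} and by DeVos, Goddyn, Mohar,
Vertigan and Zhu~\cite{DGMVZ05}, provided that all faces are even and all
non-contractible cycles are long. The starting point of this paper is the
following result~\cite{KKSS10}.

\begin{theorem}[Kostochka, Kr\'al', Sereni and Stiebitz, 2010]
\label{thm-kkss}
Given $k$ and $\varepsilon>0$, all graphs of tree-width at most $k$ whose
odd-girth is sufficiently large have circular chromatic number at most
$2+\varepsilon$.
\end{theorem}

Let $g(k,\varepsilon)$ be the least odd-girth bound that suffices in
Theorem~\ref{thm-kkss}. The estimate given in~\cite{KKSS10} is triply
exponential in $k$. Liu~\cite{Liu23} and Distel~\cite{Dis23} later proved that
graphs of bounded tree-width have Assouad--Nagata dimension at most $1$.
Although we have not seen this stated, their result yields
$g(k,\varepsilon)\le C_k/\varepsilon$ for $\varepsilon<1$, with an unspecified
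constant $C_k$; we explain this at the end of the paper. Our first theorem
determines the order of $g(k,\varepsilon)$ in both variables.

\begin{theorem}\label{thm-tw}
Let $k\ge1$ and $r\ge2$ be integers. Every graph with tree-width at most $k$
and odd-girth at least $(4k+1)r$ has circular chromatic number at most
$2+2/(r-1)$. Moreover, if $k\ge2$ and $0<\varepsilon<1$, then
\[
\frac{k}{5\varepsilon}<g(k,\varepsilon)\le\frac{20k}{\varepsilon}.
\]
\end{theorem}

In terms of minors, Theorem~\ref{thm-kkss} concerns the classes that exclude a
planar graph. Our second theorem shows that it is enough to exclude a
projective-planar graph. By the examples of Youngs, this hypothesis cannot be
weakened.

\begin{theorem}\label{thm-minor}
For every projective-planar graph $H$, there exists $C$ such that for every
integer $r\ge2$, every $H$-minor free graph with odd-girth at least $Cr$ has
circular chromatic number at most $2+2/(r-1)$.
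\end{theorem}

Since $K_6$ is projective-planar, Theorem~\ref{thm-minor} applies to
$K_6$-minor free graphs, and thus to apex graphs and to linklessly embeddable
graphs. As $K_7$ is not projective-planar, the $K_t$-minor free graphs of large
odd-girth are all $3$-colorable if and only if $t\le6$. The theorem also
applies to the graphs embeddable in a fixed orientable surface, with no
assumption on faces or non-contractible cycles, because projective-planar
graphs have unbounded orientable genus~\cite{ABY63}.

This leads to a complete description for minor-closed classes. Let
$\chi_c(\G,g)$ be the supremum of the circular chromatic numbers of the graphs
in $\G$ with odd-girth at least $g$.

\begin{corollary}\label{cor-all}
Let $\G$ be a minor-closed class of graphs.
\begin{enumerate}
\item[(i)] If $\G$ omits some projective-planar graph, then
$\chi_c(\G,g)\le2+O(1/g)$ as $g\to\infty$.
\item[(ii)] If $\G$ contains all projective-planar graphs but not all graphs,
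then $\chi_c(\G,g)=4$ for all sufficiently large $g$.
\item[(iii)] If $\G$ contains all graphs, then $\chi_c(\G,g)=\infty$ for all $g$.
\end{enumerate}
\end{corollary}

The substance of the corollary is part (i). Part (iii) is the result
of~\cite{Erd59}, and part (ii) follows quickly from a theorem of Bonamy et
al.~\cite{BBEGLPS24} on asymptotic dimension.

The proof of Theorem~\ref{thm-tw} is self-contained and occupies
Sections~\ref{sec-maintw} and~\ref{sec-tw}. As in~\cite{KKSS10}, we study
precolorings of small separators, but we describe explicitly a family of
precolorings that can always be extended. Theorem~\ref{thm-minor} is proved in
Sections~\ref{sec-mainminor} and~\ref{sec-minor}.

\section{Notation}

Graphs are finite, and simple unless stated otherwise. Bipartite graphs have
infinite odd-girth. A \emph{$(p,q)$-coloring} is a map $c$ from the vertices to
$\{0,\ldots,p-1\}$ with $q\le|c(u)-c(v)|\le p-q$ for each edge $uv$, and the
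\emph{circular chromatic number} $\chi_c(G)$ is the least ratio $p/q$ for which
$G$ has such a coloring; see~\cite{Zhu01b}. Both of our theorems produce a
$(2r,r-1)$-coloring, that is, a map to $\Z_{2r}$ in which the colors of
adjacent vertices differ by $r-1$, $r$ or $r+1$.

The graphs of tree-width at most $k$ are the subgraphs of \emph{$k$-trees},
which are built from $K_{k+1}$ by repeatedly joining a new vertex to a clique
of order $k$. In a tree-decomposition, an \emph{adhesion set} is the
intersection of the bags of two adjacent nodes. The \emph{torso} of a node is
the subgraph induced by its bag, with the adhesion sets at this node made into
cliques.

The rest of this section is needed only for Theorem~\ref{thm-minor} and
Corollary~\ref{cor-all}. A \emph{signature} of $G$ is a map
$\sigma\colon E(G)\to\Z_2$, and $\sigma(W)$ is its sum along a walk $W$. The
signature is \emph{$g$-balanced} if $\sigma(W)=0$ for every closed walk $W$ of
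length at most $g$. For $S\subseteq V(G)$, a map $s\colon S\to\Z_2$ is
\emph{$\rho$-consistent} if $s(u)+s(v)=\sigma(W)$ for all $u,v\in S$ and all
walks $W$ in $G$ from $u$ to $v$ of length at most $\rho$.

A \emph{form} $\varphi$ assigns an integer to each directed edge so that
$\varphi(vu)=-\varphi(uv)$. We extend it additively to walks and to sums of
walks. An integer function $h$ on the vertices defines the form
$dh(uv)=h(v)-h(u)$. A form is \emph{bounded by $B$} if its values lie in
$[-B,B]$, it is \emph{$\ell$-flat} if it vanishes on all closed walks of length
at most $\ell$ (equivalently, on all such cycles), and it is a \emph{lift} of
$\sigma$ if it equals $\sigma$ modulo $2$. Summing along shortest paths gives
the following fact.
\begin{enumerate}
\item[($*$)] If $\varphi$ is $(2R+1)$-flat and bounded by $B$, then on the
subgraph induced by the ball of radius $R$ around a vertex $z$ we have
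$\varphi=dh$, where $h(z)=0$ and $|h|\le RB$.
\end{enumerate}
A class of graphs is \emph{liftable} if for every $\ell$ there exist $g$ and
$B$ such that every $g$-balanced signature of a graph in the class has an
$\ell$-flat lift bounded by $B$.

A graph $G$ is \emph{$a$-nearly embeddable} in a surface $\Sigma$ if there is a
set $A$ of at most $a$ vertices such that $G-A$ is the union of edge-disjoint
graphs $G_0,G_1,\ldots,G_m$, where $m\le a$, with the following properties. The
graphs $G_1,\ldots,G_m$, called \emph{vortices}, are pairwise disjoint. The
graph $G_0$ is embedded in $\Sigma$, and there are closed discs
$D_1,\ldots,D_m$ with disjoint interiors such that $G_0$ meets $D_i$ exactly in
the vertices of $G_0\cap G_i$, which lie on the boundary of $D_i$. Finally,
these vertices can be listed along the boundary as $u_1,\ldots,u_n$ so that
$G_i$ has a path-decomposition $(B_1,\ldots,B_n)$ with $u_j\in B_j$ and
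$|B_j|\le a$ for all $j$.

We use three results on minors. The first is the structure theorem of Robertson
and Seymour~\cite[(1.3)]{RoSe03}, in the form given
in~\cite[Theorem 4]{DKMW12}.

\begin{theorem}[Robertson and Seymour, 2003]\label{thm-rs}
For every non-planar graph $H$, there exists $a$ such that every $H$-minor free
graph has a tree-decomposition whose adhesion sets have size at most $a$ and
each of whose torsos is $a$-nearly embeddable in a surface in which $H$ cannot
be embedded.
\end{theorem}

The second is a special case of the existence of shortcut
partitions~\cite[Theorem 1.2]{CCLMST24}. The \emph{quotient} of a graph by a
partition of its vertices is the simple graph on the parts in which two parts
are adjacent if some edge joins them.

\begin{theorem}[Chang et al., 2024]\label{thm-shortcut}
For every graph $H$, there exists an integer $\lambda\ge1$ such that for every
$\Delta\ge1$, every connected $H$-minor free graph has a partition into parts
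inducing connected subgraphs of diameter at most $\Delta$, such that any two
vertices at distance at most $\Delta$ lie in parts at distance at most
$\lambda$ in the quotient.
\end{theorem}

The third says that proper minor-closed classes have asymptotic dimension at
most $2$~\cite{BBEGLPS24}. It is used only for Corollary~\ref{cor-all}(ii).

\begin{theorem}[Bonamy et al., 2024]\label{thm-asdim}
For every graph $H$ and every $\rho$, there exists $D$ such that the vertex set
of every $H$-minor free graph has a partition into $V_1,V_2,V_3$ with the
following property. If a sequence of vertices of one set $V_i$ has consecutive
terms at distance at most $\rho$, then its first and last terms are at distance
at most $D$.
\end{theorem}

We close the section with an orientation lemma. Its proof is an easy instance
of the odd-vertex pairing method of Nash-Williams~\cite{NaWi60}.

\begin{lemma}\label{lm-orient}
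Let $N$ and $N'$ be multigraphs on the same vertex set, where the edges of $N'$
have non-negative capacities. Call a set $Z$ of vertices \emph{small} if the
edges of $N'$ with exactly one end in $Z$ have total capacity at most $\ell$.
Suppose that for each small set, an even number of edges of $N$ have exactly
one end in it. Then $N$ has an orientation in which every small set is entered
by as many edges as leave it.
\end{lemma}

\begin{proof}
Call a vertex \emph{odd} if its degree in $N$ is odd. Every small set contains
an even number of odd vertices. Take a Gomory--Hu tree of $N'$~\cite{GoHu61},
that is, a tree on the vertex set in which each edge defines a minimum cut of
$N'$ between its ends. Delete the edges whose cuts have capacity at most
$\ell$. The complement of a component of the resulting forest is a disjoint
union of small sets, so each component contains an even number of odd vertices.
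Pair up the odd vertices within the components, add the pairs to $N$ as edges,
and take an Eulerian orientation. No small set separates the ends of an edge of
the forest, so none separates a pair. Hence the restriction of the orientation
to $N$ is as required.
\end{proof}

\section{The Main Lemma for Tree-width}\label{sec-maintw}

Throughout this section, $k\ge1$ and $r\ge2$ are integers and $G$ is a graph
with odd-girth at least $(4k+1)r$. Thus, every odd closed walk in $G$ has
length at least $(4k+1)r$.

A \emph{labeling} of a set $S\subseteq V(G)$ is a pair of maps
$s\colon S\to\{0,1\}$ and $h\colon S\to\Z$. Consider a walk in $G$ of length
$\ell$ from $x\in S$ to $y\in S$, where possibly $x=y$. The walk is
\emph{regular} if $\ell\equiv s(x)+s(y)\pmod2$, and \emph{irregular} otherwise.
The labeling is \emph{safe} if every such walk satisfies
\begin{align}
|h(x)-h(y)|&\le\ell&&\text{if it is regular,}\label{eq-reg}\\
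|h(x)|+|h(y)|+r&\le\ell&&\text{if it is irregular.}\label{eq-irr}
\end{align}
A labeling \emph{induces} the precoloring $h+rs$ of $S$, taken modulo $2r$. A
precoloring is \emph{safe} if some safe labeling induces it.

The empty precoloring is safe, and so is any restriction of a safe precoloring.
Since $r\ge2$, an edge inside $S$ is a regular walk for every safe labeling.
Hence a safe precoloring is a $(2r,r-1)$-coloring of $G[S]$.

Many labelings induce the same precoloring. We first show that one can be
chosen in which large values of $|h|$ occur only near many other vertices
of~$S$.

\begin{lemma}\label{lm-balls}
Every safe precoloring of $S$ is induced by a safe labeling $(s,h)$ for which
there are a partition $S_1,\ldots,S_m$ of $S$ and vertices $z_j\in S_j$ such
that
\[
\dist(x,z_j)+|h(x)|+r\le2r|S_j|\qquad\text{for all $j$ and all $x\in S_j$.}
\]
\end{lemma}

\begin{proof}
Among the safe labelings inducing the precoloring, choose one that minimizes
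$\sum_{x\in S}|h(x)|$. Call $x$ \emph{low} if $|h(x)|\le r$. Form a digraph on
$S$ with an arc from $x$ to $y$ whenever
\[
\dist(x,y)\le|h(y)|-|h(x)|+2r.
\]
Let $X$ be the set of vertices from which no low vertex can be reached. We
claim that $X$ is empty.

Obtain $h'$ from $h$ by subtracting $2r$ at each $x\in X$ with $h(x)>0$ and
adding $2r$ at each $x\in X$ with $h(x)<0$. The induced precoloring does not
change. No vertex of $X$ is low, so $|h'|<|h|$ on $X$, and~\eqref{eq-irr} is
preserved. To check~\eqref{eq-reg}, take a regular walk of length $\ell$ from
$x\in X$ to $y\in S$, and assume by symmetry that $h(x)>0$. If $y\in X$ and
$h(y)>0$, then $h(x)-h(y)$ is unchanged. If $y\in X$ and $h(y)<0$, then this
difference exceeds $2r$ and decreases by $4r$, so its absolute value decreases.
If $y\notin X$, then there is no arc from $x$ to $y$, so
\[
h(y)-h'(x)\le|h(y)|-|h(x)|+2r<\ell,
\]
while $h'(x)-h(y)<h(x)-h(y)\le\ell$. Thus $(s,h')$ is safe, and the claim
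follows by minimality.

Consequently, the digraph has a spanning forest in which each tree is directed
towards a low root. Let $S_1,\ldots,S_m$ be the vertex sets of the trees and
$z_1,\ldots,z_m$ their roots. Summing along the path from $x\in S_j$ to $z_j$
gives
\[
\dist(x,z_j)\le|h(z_j)|-|h(x)|+2r(|S_j|-1)\le2r|S_j|-|h(x)|-r.\qedhere
\]
\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{lm-extend}
If $|S|\le k$ and $v\notin S$, then every safe precoloring of $S$ extends to a
safe precoloring of $S\cup\{v\}$.
\end{lemma}

\begin{proof}
Take $(s,h)$, $S_j$ and $z_j$ from Lemma~\ref{lm-balls}. Set $R_j=2r|S_j|$ for
$j\ge1$, and $\rho(x)=|h(x)|+r$ for $x\in S$. Further, set $S_0=\{v\}$, $z_0=v$
and $R_0=\rho(v)=0$. Then $\sum_jR_j\le2rk$, and
$\dist(x,z_j)+\rho(x)\le R_j$ for all $j\ge0$ and $x\in S_j$.

Consider the graph on $\{0,\ldots,m\}$ in which $i$ and $j$ are adjacent if
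$\dist(z_i,z_j)\le R_i+R_j$. Let $J$ be its component containing $0$, and let
$K=\bigcup_{j\in J}S_j$. The triangle inequality gives
\begin{equation}\label{eq-far}
\dist(x,y)>\rho(x)+\rho(y)\qquad\text{for $x\in K$ and $y\in S\setminus K$.}
\end{equation}

Fix a spanning tree of $J$, a shortest $z_i$--$z_j$ path in $G$ for each of its
edges $ij$, and a shortest $z_j$--$x$ path for each $x\in S_j$ with $j\in J$.
For $x\in S_i$ and $y\in S_j$ in $K$, these paths define a walk $W_{xy}$ that
goes from $x$ to $z_i$, follows the tree to $z_j$, and ends at $y$. Its length
is at most $4rk-\rho(x)-\rho(y)$. For $x\in K$, let $s'(x)$ be the parity of
the length of $W_{vx}$. Then every $W_{xy}$ is regular with respect to $s'$, so
an irregular walk from $x$ to $y$ forms an odd closed walk with it. Therefore,
\begin{equation}\label{eq-long}
\ell\ge\rho(x)+\rho(y)+r
\end{equation}
for every walk of length $\ell$ between $x,y\in K$ that is irregular with
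respect to~$s'$.

Set $s'=s$ on $S\setminus K$. For $x\in S$, set $h'(x)=h(x)$ if $s'(x)=s(x)$,
and $h'(x)=h(x)+r$ otherwise. The labeling $(s',h')$ of $S$ induces the given
precoloring, and $|h'(x)|\le\rho(x)$. We check that it is safe. Walks with both
ends outside $K$ are not affected. If $x\in K$ and $y\notin K$,
then~\eqref{eq-far} gives $\ell>|h'(x)|+|h'(y)|+r$, which is enough for both
kinds of walks. Irregular walks with both ends in $K$ are covered
by~\eqref{eq-long}. Finally, consider a regular walk with both ends in $K$. If
$s$ was changed at both ends or at neither, then the walk was regular before
and $h(x)-h(y)$ is unchanged. Otherwise it was irregular before, and
$|h'(x)-h'(y)|\le|h(x)|+|h(y)|+r\le\ell$.

It remains to choose $h'(v)$. Each regular walk of length $\ell$ from a vertex
$x\in S$ to $v$ confines $h'(v)$ to the interval $[h'(x)-\ell,h'(x)+\ell]$. Two
such walks concatenate to a regular walk between vertices of $S$, so the
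intervals meet pairwise. Let $h'(v)$ be the integer closest to $0$ that lies in
all of them. Then~\eqref{eq-reg} holds on $S\cup\{v\}$.

Let $W$ be an irregular walk of length $\ell$ from $v$ to $y\in S\cup\{v\}$. If
$h'(v)=0$, then~\eqref{eq-irr} follows from~\eqref{eq-long} when $y\in K$ and
from~\eqref{eq-far} when $y\notin K$. Otherwise, $|h'(v)|=|h'(x)|-\ell_0$ for
some regular walk $W_0$ of length $\ell_0$ from a vertex $x\in S$ to $v$. If
$y\in S$, then $W_0$ followed by $W$ is irregular, so
$\ell_0+\ell\ge|h'(x)|+|h'(y)|+r$. If $y=v$, then attaching $W_0$ at both ends
of $W$ gives $2\ell_0+\ell\ge2|h'(x)|+r$. In both cases~\eqref{eq-irr} holds
for $W$.
\end{proof}

\section{Proof of Theorem~\ref{thm-tw}}\label{sec-tw}

The lower bound comes from subdivisions of generalized Mycielski graphs. Let
$n\ge3$ be odd. The graph $M_n$ has a vertex $z$ and the vertices $(i,j)$ for
$i\in\Z_n$ and $0\le j\le n-1$; we call $j$ the \emph{level} of $(i,j)$. With
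the conventions $(i,-1)=(i,0)$ and $(i,n)=z$, its edges join $(i,j)$ to
$(i\pm1,j+1)$ for $-1\le j\le n-1$. The cycles
\begin{equation}\label{eq-face}
(i,j),\ (i+1,j+1),\ (i+2,j),\ (i+1,j-1)\qquad(i\in\Z_n,\ 0\le j\le n-1)
\end{equation}
are the faces of an embedding of $M_n$ in the projective plane. For odd
$t\ge1$, let $M_{n,t}$ be obtained from $M_n$ by replacing each edge with a
path of length $t$. The bound on $\chi_c$ in the next lemma uses the known
winding number argument~\cite{You96,DGMVZ05,NPW26}, which we include for
completeness.

\begin{lemma}\label{lm-lower}
The graph $M_{n,t}$ has tree-width at most $n+1$, odd-girth at least $nt$, and
circular chromatic number at least $2+2/(2t-1)$.
\end{lemma}

\begin{proof}
The edges of $M_n$ between two consecutive levels form a cycle
$a_1b_1\cdots a_nb_n$, where the $a_i$ lie on the lower level. List the bags
$\{a_1,b_1,\ldots,b_i,a_i,\ldots,a_n\}$ for $i=1,\ldots,n$, level after level,
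and finish with the last level together with $z$. This is a path-decomposition
of $M_n$ of width at most $n+1$, and subdividing edges preserves the bound on
the tree-width.

An odd cycle of $M_n-z$ projects to an odd closed walk in the cycle on $\Z_n$.
An odd cycle through $z$ must use an edge inside level $0$. In both cases its
length is at least $n$, which gives the bound on the odd-girth.

Suppose that $c$ is a $(p,q)$-coloring of $M_{n,t}$ with $p/q<4t/(2t-1)$. For a
directed edge $uv$, let $\delta(uv)+p/2$ be the residue of $c(v)-c(u)$ in
$\{0,\ldots,p-1\}$. Then $\delta(vu)=-\delta(uv)$ and $|\delta(uv)|\le p/2-q$.
Along a closed walk of length $\ell$, the sum of $\delta$ is congruent to
$\ell p/2$ modulo $p$. Since $4t(p/2-q)<p$, this sum is zero on each subdivided
cycle~\eqref{eq-face}.

For $-1\le j\le n-1$, let $w_j$ be the sum of $\delta$ over the subdivided
walks $(i,j),(i+1,j+1),(i+2,j)$ with $i\in\Z_n$. Summing over the
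cycles~\eqref{eq-face} with a fixed $j$ gives $w_j=w_{j-1}$. Clearly
$w_{n-1}=0$. However, $w_{-1}$ is twice the sum of $\delta$ along the odd cycle
on level $0$, and so it is not zero. This is a contradiction.
\end{proof}

We restate the theorem before proving it.

\begin{thmtw}
Let $k\ge1$ and $r\ge2$ be integers. Every graph with tree-width at most $k$
and odd-girth at least $(4k+1)r$ has circular chromatic number at most
$2+2/(r-1)$. Moreover, if $k\ge2$ and $0<\varepsilon<1$, then
$k/(5\varepsilon)<g(k,\varepsilon)\le20k/\varepsilon$.
\end{thmtw}

\begin{proof}
After adding isolated vertices, we may assume that the given graph $G$ is a
spanning subgraph of a $k$-tree. We color the vertices in the order in which
the $k$-tree is built, so that each of its cliques is safely precolored with
respect to $G$. The initial clique is colored by $k+1$ applications of
Lemma~\ref{lm-extend}. Each later vertex $v$ is joined to a clique $S$ of order
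$k$ that is already safely precolored, and Lemma~\ref{lm-extend} gives a color
for $v$ that makes $S\cup\{v\}$ safe. All new cliques are subsets of
$S\cup\{v\}$. Every edge of $G$ lies in a clique, so we obtain a
$(2r,r-1)$-coloring of $G$.

For $0<\varepsilon<1$, the choice
$r=\lceil2/\varepsilon\rceil+1\le4/\varepsilon$ gives the upper bound on
$g(k,\varepsilon)$.

For the lower bound, suppose first that $k\ge4$. Let $n$ be the largest odd
integer not exceeding $k-1$, and let $t$ be the largest odd integer smaller
than $1/\varepsilon+1/2$. Then $n\ge k/2$ and
$t\ge\max\{1,1/\varepsilon-3/2\}\ge2/(5\varepsilon)$. By Lemma~\ref{lm-lower},
the graph $M_{n,t}$ has tree-width at most $k$, odd-girth at least
$k/(5\varepsilon)$, and circular chromatic number greater than $2+\varepsilon$.
If $k\in\{2,3\}$, take the longest odd cycle of length $m<2/\varepsilon+1$. It
satisfies $m>1/\varepsilon$, and its circular chromatic number is
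$2+2/(m-1)>2+\varepsilon$.
\end{proof}

\section{The Main Lemma for Excluded Minors}\label{sec-mainminor}

The aim of this section is to show that excluding a projective-planar minor
gives a liftable class. We treat nearly embeddable graphs first and
tree-decompositions afterwards. Both steps use the following lemma, which
chooses consistent signs along a tree so that each sign rarely changes.
Geometrically spaced radii, as in its proof, are a familiar device; they appear
for instance in~\cite{KKSS10}.

\begin{lemma}\label{lm-signs}
Let $\sigma$ be a $2^w\rho$-balanced signature of $G$. Let $T$ be a rooted
tree, let $S_t\subseteq V(G)$ be a set of size at most $w$ for each node $t$,
and let $A$ be a set contained in every $S_t$. There exist $\rho$-consistent
maps $s_t\colon S_t\to\Z_2$ with the following properties. Along any downward
path of $T$ all of whose sets contain a vertex $v$, the value $s_t(v)$ changes
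at most $w-1$ times. If $v\in A$, it never changes.
\end{lemma}

\begin{proof}
Order the set at the root so that $A$ comes first. If $t'$ is a child of $t$,
order $S_{t'}$ by listing $S_t\cap S_{t'}$ first, in the order inherited from
$S_t$. Set $\rho_j=2^{w-j}\rho$.

We define the maps from the root downwards. Let $S_t=(v_1,\ldots,v_m)$, and
consider $j=1,\ldots,m$ in turn. If there is a walk $W$ of length at most
$\rho_j$ from some $v_i$ with $i<j$ to $v_j$, choose one and set
$s_t(v_j)=s_t(v_i)+\sigma(W)$. Otherwise, let $v_j$ keep its value from the
parent of $t$, or give it the value $0$ if it has none.

We show by induction on $j$ that the value does not depend on the choice of $i$
and $W$. Indeed, two choices $(i,W)$ and $(i',W')$ combine into a walk from
$v_i$ to $v_{i'}$ of length at most $2\rho_j\le\rho_{\max\{i,i'\}}$. Its
signature is $s_t(v_i)+s_t(v_{i'})$, by induction if $i\ne i'$ and by
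balancedness if $i=i'$. Since $\rho_j\ge\rho$, it follows that $s_t$ is
$\rho$-consistent.

When we pass from $t$ to a child $t'$, the position of a vertex
$v\in S_t\cap S_{t'}$ cannot increase. If it stays the same, then $S_t$ and
$S_{t'}$ have the same initial segment up to $v$, and by induction along this
segment $s_t$ and $s_{t'}$ agree on it. So the value of $v$ changes only when
its position decreases. This happens at most $w-1$ times, and never if
$v\in A$.
\end{proof}

The next lemma is where orientability is used. Near the vortices, we build a
lift from the sign changes given by Lemma~\ref{lm-signs}. Each change acts on
the surface like one additional edge of the dual graph, and all these edges are
oriented together by Lemma~\ref{lm-orient}. The tree-decomposition in Step 2 is
the usual one obtained from a breadth-first search tree and a dual
tree~\cite{Epp00,DMW17}.

\begin{lemma}\label{lm-near}
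For all $a$ and $\gamma$, the class of graphs that are $a$-nearly embeddable in
an orientable surface of genus at most $\gamma$ is liftable.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$. Let $G$ be a graph in the class and let $\sigma$ be a
$g$-balanced signature of $G$. The value of $g$ is fixed in Step 3 and depends
only on $a$, $\gamma$ and $\ell$.

\medskip\noindent\emph{Step 1: simplifying the embedding.}
Add three isolated vertices to $G$ as the boundary of a further vortex, and add
the vertices of $A$ to $G_0$ as isolated vertices. In the disc of each vortex,
place a new vertex joined to all its boundary vertices. Two such new vertices
can be merged: join them by an edge drawn on a new orientable handle, attached
at each of them between the last and the first boundary vertex, and contract
this edge. The two path-decompositions are concatenated, one of them possibly
reversed. In this way we obtain edge-disjoint subgraphs $G_0$ and $G_1$ of $G$
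such that:
\begin{itemize}
\item $V(G)=V(G_0)\cup V(G_1)$, and each edge of $G$ lies in $G_0$, lies in
$G_1$, or has an end in $A$;
\item $V(G_0)\cap V(G_1)=\{u_1,\ldots,u_n\}$ with $n\ge3$, and $G_1$ has a
path-decomposition $(B_1,\ldots,B_n)$ with $u_i\in B_i$ and $|B_i|\le a$;
\item the graph $G_0^+$, obtained from $G_0$ by adding a vertex $o$ adjacent to
$u_1,\ldots,u_n$, is embedded in an orientable surface of genus at most
$\gamma'=\gamma+a$, with the edges at $o$ in this cyclic order.
\end{itemize}
These properties are preserved when $A$ is enlarged.

Suppose that $G_0$ has a non-separating cycle $C$ of length at most $\ell$. Add
$V(C)$ to $A$, and remove from $G_0$ all edges incident with $V(C)$. The
vertices of $C$ now have degree at most one in $G_0^+$, so they can be moved
off the curve $C$. Cutting along this curve and capping the two holes lowers
the genus. After at most $\gamma'$ such steps, every cycle of $G_0$ of length
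at most $\ell$ separates the surface.

Add new edges $u_iu_{i+1}$, with indices modulo $n$, so that each triangle
$ou_iu_{i+1}$ bounds a face. Then add further vertices and edges, not incident
with $o$, to obtain a loopless triangulation $\Gamma$ of the surface. Parallel
edges are allowed, and the new edges are not regarded as edges of $G$.

\medskip\noindent\emph{Step 2: a tree-decomposition near the vortex.}
Let $U_0$ be the set of vertices of $G_0$ at distance at most $\ell$ from $o$
in $G_0^+$. Extend a breadth-first search tree of $G_0^+[U_0\cup\{o\}]$ rooted
at $o$ to a spanning tree $\Lambda$ of $\Gamma$. For $v\in V(\Gamma)$, let
$P(v)$ be the set of vertices of $U_0$ on the path of $\Lambda$ from $o$ to
$v$. If $v\ne o$, then $P(v)$ is an initial segment of this path with $o$
removed. It spans a path of $G_0$ with at most $\ell$ vertices, exactly one of
which is among the $u_i$.

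Choose a spanning tree $T$ of the dual of $\Gamma$ that uses no edge dual to an
edge of $\Lambda$, and root it arbitrarily. Its nodes are the triangles of
$\Gamma$. Let $X$ be the set of edges of $\Gamma$ that are neither in $\Lambda$
nor dual to an edge of $T$. By Euler's formula, $|X|\le2\gamma'$. Add $P(x)$ to
$A$ for each end $x$ of an edge of $X$. Now $|A|\le a'$, where
$a'=a+5\gamma'\ell$.

Set $U=U_0\cup V(G_1)\cup A$. For a triangle $t$ with vertices $x,y,z$, set
\[
Y_t=A\cup P(x)\cup P(y)\cup P(z)\qquad\text{and}\qquad
S_t=Y_t\cup\bigcup_{u_i\in Y_t}B_i.
\]
Then $|S_t|\le w$, where $w=a'+3\ell+(a'+3)a$.

We check that for each $v\in U$, the nodes $t$ with $v\in S_t$ form a subtree
of $T$. This is clear for $v\in A$. If $v\in U_0\setminus A$, then $v\in Y_t$
if and only if $t$ is incident with the subtree $\Lambda_v$ formed by $v$ and
its descendants in $\Lambda$. No edge of $X$ has an end in $\Lambda_v$. Hence a
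tour around $\Lambda_v$ visits exactly these triangles and crosses only edges
dual to edges of $T$, except for a single crossing of the edge from $v$ to its
parent. So the nodes with $v\in Y_t$ form a subtree. Finally, if
$v\in V(G_1)\setminus A$, then the nodes with $v\in S_t$ form the union of the
subtrees $\{t:u_i\in Y_t\}$ over the interval of indices $i$ with $v\in B_i$.
Consecutive subtrees share the triangle $ou_iu_{i+1}$, so the union is a
subtree.

To each edge $f$ of $G$ or of $\Gamma$, assign a node $t(f)$ such that
$S_{t(f)}$ contains all the ends of $f$ that lie in $U$. If $f$ is an edge of
$\Gamma$, let $t(f)$ be one of the two triangles incident with $f$. Every other
edge lies in some $B_i$ or has an end in $A$, so a suitable node exists.

\medskip\noindent\emph{Step 3: the forms $\omega_e$.}
Set $\rho=2\ell+1$ and $g=2^w\rho$, and let the maps $s_t$ be given by
Lemma~\ref{lm-signs}. For an edge $e=tt'$ of $T$, where $t'$ is the child, let
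$R_e$ consist of $t'$ and its descendants, and set
\[
Q_e=\{v\in S_t\cap S_{t'}:s_t(v)\ne s_{t'}(v)\}.
\]
Since $s_t$ and $s_{t'}$ are both $\rho$-consistent, the following holds.
\begin{enumerate}
\item[(Q)] If two vertices of $S_t\cap S_{t'}$ are at distance at most $\rho$
in $G$, then $Q_e$ contains both or neither.
\end{enumerate}
The set $Q_e$ is disjoint from $A$, so by (Q) its distance from $A$ exceeds
$\rho$. Define a form on the edges of $G$ and $\Gamma$ by
\[
\omega_e(f)=\begin{cases}d\one_{Q_e}(f)&\text{if $t(f)\in R_e$,}\\
0&\text{otherwise,}\end{cases}
\]
where $\one_{Q_e}$ is the indicator function of $Q_e$. If $\omega_e(f)\ne0$,
then $e$ lies on the path from the root to $t(f)$ and an end of $f$ changes its
sign at $e$. Therefore,
\begin{equation}\label{eq-overlap}
\sum_e|\omega_e(f)|\le2(w-1)\qquad\text{for every edge $f$.}
\end{equation}

We define $s\colon V(G)\to\{0,1\}$ as follows. For $v\in U$, set $s(v)=s_t(v)$,
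where $t$ is the highest node with $v\in S_t$. If $v\notin U$ and there is a
walk $W$ of length at most $\ell$ from some $x\in A$ to $v$, choose one and set
$s(v)=s(x)+\sigma(W)$ modulo $2$. By consistency, this formula also holds when
$v\in U$. At all remaining vertices, set $s=0$. Let $F$ be the set of edges $f$
of $G$ for which
\[
\sigma(f)+ds(f)+\sum_e\omega_e(f)\quad\text{is odd.}
\]

If $f=uv$ has both ends in $U$ and $t=t(f)$, then modulo $2$ we have
\[
\sum_e\omega_e(f)\equiv s_t(u)+s(u)+s_t(v)+s(v)\equiv\sigma(f)+ds(f),
\]
so $f\notin F$. If both ends of $f$ are within distance $\ell$ of $A$, then
every $\omega_e$ vanishes on $f$, and $\sigma(f)\equiv ds(f)$ because $s$ is
$(2\ell+1)$-consistent on $A$. Again, $f\notin F$. In particular,
$F\subseteq E(G_0)$.

\medskip\noindent\emph{Step 4: each $\omega_e$ acts like a dual edge.}
Orient the surface. For a face or a set of faces, we write $\partial$ for the
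sum of the oriented boundaries. The faces of $\Gamma-o$ are the triangles not
incident with $o$ and one disc containing $o$. We claim that for each edge
$e=tt'$ of $T$, there are faces $D_e$ and $D'_e$ of $\Gamma-o$, possibly equal,
such that
\begin{equation}\label{eq-dual}
\omega_e(\partial Z)=\one_Z(D_e)-\one_Z(D'_e)
\qquad\text{for every set $Z$ of faces of $\Gamma-o$.}
\end{equation}

Write $Q=Q_e$ and $R=R_e$. Since $d\one_Q$ sums to zero around every triangle
$D$ of $\Gamma$,
\[
\omega_e(\partial D)=\sum_{f\in\partial D}d\one_Q(f)\,
\bigl(\one_R(t(f))-\one_R(D)\bigr).
\]
Thus an edge $f$ contributes only if exactly one of its two triangles is in
$R$, and then only to the triangle other than $t(f)$. The contribution is
$-d\one_Q(f)$, where $f$ is directed as in $\partial R$.

Let $xy$ be the edge dual to $e$, directed as in $\partial R$. It is not
incident with $o$, since all edges at $o$ are in $\Lambda$. Let $W$ be the
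closed walk that follows $\Lambda$ from $o$ to $x$, traverses $xy$, and follows
$\Lambda$ from $y$ to $o$. The circulation $\partial R$ is supported on
$\Lambda$, $X$ and $xy$. Hence it differs from $W$ by a combination of the
fundamental cycles of the edges of $X$ with respect to $\Lambda$. These cycles
avoid $Q$, because $Q\cap V(\Gamma)\subseteq U_0\setminus A$ and their vertices
in $U_0$ were put into $A$.

Both $P(x)$ and $P(y)$ are contained in $S_t\cap S_{t'}$, so by (Q) each of
them is contained in $Q$ or disjoint from $Q$. The walk $W$ has no other vertex
in $Q$. Consequently, among the edges of $\partial R$ not incident with $o$, at
most one enters $Q$ and at most one leaves $Q$. The triangles not incident with
$o$ therefore receive, in total, at most one contribution $+1$ and at most one
contribution $-1$. As the values $\omega_e(\partial D)$ over all faces $D$ of
$\Gamma-o$ sum to zero,~\eqref{eq-dual} follows.

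\medskip\noindent\emph{Step 5: the lift.}
Let $N'$ be the dual of $\Gamma-o$, with capacity $1$ on the edges dual to
edges of $G_0$ and capacity $\ell+1$ on all others. Let $N$ be the multigraph
on the same vertex set that consists of the duals of the edges in $F$ and one
edge $D_eD'_e$ for each $e\in E(T)$.

Let $Z$ be small in the sense of Lemma~\ref{lm-orient}. Then $\partial Z$ is an
edge-disjoint union of cycles of $G_0$ of length at most $\ell$, so
$\sigma(\partial Z)=0$. By~\eqref{eq-dual} and the definition of $F$, the
number of edges of $N$ with exactly one end in $Z$ is congruent modulo $2$ to
\[
|F\cap\partial Z|+\sum_e\omega_e(\partial Z)\equiv
\sigma(\partial Z)+ds(\partial Z)\equiv0.
\]
So Lemma~\ref{lm-orient} applies. The resulting orientation of $N$ gives signs
$\xi_e\in\{-1,1\}$ and a form $\psi$, equal to $\pm1$ on $F$ and to $0$
elsewhere, such that $\psi(\partial Z)+\sum_e\xi_e\omega_e(\partial Z)=0$ for
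every small $Z$. On the edges of $G$, set
\[
\varphi=ds+\psi+\sum_e\xi_e\omega_e.
\]
This is a lift of $\sigma$, and by~\eqref{eq-overlap} it is bounded by $2w$. It
remains to show that $\varphi(C)=0$ for each cycle $C$ of $G$ of length at most
$\ell$.

If $C$ meets $A$, then $\psi$ and all $\omega_e$ vanish on every edge of $C$.
If $C$ lies in $G_0$, then it separates the surface, so $C=\pm\partial Z$ for a
small set $Z$. In both cases $\varphi(C)=0$.

Otherwise, $C$ lies in $G_0\cup G_1$ and has an edge in $G_1$. Each vertex of
$C$ outside $G_1$ is joined to some $u_i$ by a path of $G_0$ of length less
than $\ell$. Hence $V(C)\subseteq U$, and $\psi$ vanishes on the edges of $C$.
Fix an edge $e=tt'$ of $T$. If all edges $f$ of $C$ satisfy $t(f)\in R_e$, then
$\omega_e(C)=d\one_{Q_e}(C)=0$. If not, the edges with $t(f)\in R_e$ form
disjoint paths. An end of such a path belongs both to a set $S_{t''}$ with
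$t''\in R_e$ and to one with $t''\notin R_e$, so it belongs to
$S_t\cap S_{t'}$. By (Q), the form $d\one_{Q_e}$ sums to zero along each of
these paths. Thus $\omega_e(C)=0$ for all $e$, and $\varphi(C)=0$.
\end{proof}

We next glue lifts along a tree-decomposition. The difficulty is to prevent
their values from growing with the depth of the tree.

\begin{lemma}\label{lm-glue}
Let $\A$ be a liftable class closed under deleting edges, and let $w\ge1$. The
class of graphs that have a tree-decomposition with all torsos in $\A$ and all
adhesion sets of size at most $w$ is liftable.
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and set $R=w(2w+1)$. Let $g_1$ and $B$ be the constants for $\A$
and flatness $\max\{\ell,2R+1\}$. Set $g_2=\max\{g_1,2^w(2w+1)\}$. Let $G$ have
a tree-decomposition as in the statement, indexed by a rooted tree $T$, and let
$\sigma$ be an $\ell g_2$-balanced signature of $G$.

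Obtain $G'$ from $G$ by joining any two non-adjacent vertices that lie in a
common adhesion set and are at distance at most $\ell$ in $G$. Give each new
edge the signature of a shortest path of $G$ between its ends. The extended
signature is $g_2$-balanced. The subgraph $G_t$ of $G'$ induced by the bag of
$t$ belongs to $\A$, so $\sigma$ has a $\max\{\ell,2R+1\}$-flat lift
$\varphi_t$ on $G_t$ that is bounded by $B$. Let $S_t$ be the adhesion set
between $t$ and its parent, with $S_t=\emptyset$ at the root. Apply
Lemma~\ref{lm-signs} in $G'$, with $\rho=2w+1$ and $A=\emptyset$, to obtain
maps $s_t$.

Let $N_t$ be the subgraph of $G_t$ induced by the vertices within distance $w$
of $S_t$ in $G_t$. In a component of $N_t$, any two vertices of $S_t$ are
linked by a sequence of vertices of $S_t$ whose consecutive terms are at
distance at most $2w+1$ in $N_t$. So each component has radius at most $R$, and
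by ($*$) we can write $\varphi_t=dh_t$ on $N_t$. Since $\varphi_t$ lifts
$\sigma$ and $s_t$ is $(2w+1)$-consistent, the parity of $h_t-s_t$ is constant
on the vertices of $S_t$ in each component. Adding $1$ on some components, we
may assume that $h_t\equiv s_t\pmod2$ on $S_t$ and $|h_t|\le RB+1$.

Working from the root downwards, we define maps $b_t\colon S_t\to\Z$ with
$b_t\equiv s_t\pmod 2$. Given $b_t$, let $c_t$ be equal to $b_t-h_t$ on $S_t$
and to $0$ on the rest of $G_t$, and set $\varphi'_t=\varphi_t+dc_t$. As $c_t$
is even, $\varphi'_t$ is an $\ell$-flat lift of $\sigma$ on $G_t$. It equals
$db_t$ on $G'[S_t]$.

Let $t'$ be a child of $t$, and let $K$ be a component of $G'[S_{t'}]$. It has
at most $w$ vertices. If $K$ meets $S_t$, then $K\subseteq N_t$, and we set
$b=h_t+c_t$ on $K$. Otherwise $c_t$ vanishes on $K$, and by ($*$) we can choose
$b$ on $K$ with $\varphi_t=db$ and $|b|\le RB$. In both cases,
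$\varphi'_t=db$ on $K$, we have $b=b_t$ on $V(K)\cap S_t$, and $|b|\le RB+1$ on
the rest of $K$. The parity of $b-s_{t'}$ is constant on $K$. Define $b_{t'}$
on $K$ to be whichever of $b$ and $b+1$ is congruent to $s_{t'}$.

By construction, $\varphi'_t$ and $\varphi'_{t'}$ agree on $G'[S_{t'}]$. Hence
the forms $\varphi'_t$ combine into a lift $\varphi$ of $\sigma$ on $G'$. If
$v\in S_{t'}\setminus S_t$, then $|b_{t'}(v)|\le RB+2$. If
$v\in S_{t'}\cap S_t$, then $b_{t'}(v)-b_t(v)$ is $1$ when
$s_{t'}(v)\ne s_t(v)$ and $0$ otherwise. Lemma~\ref{lm-signs} now gives
$|b_t|\le RB+w+1$ for all $t$. So $\varphi$ is bounded by $B+2(2RB+w+2)$.

To prove flatness, give each edge of $G'$ a weight equal to the distance in $G$
between its ends. Suppose that $\varphi(C)\ne0$ for some cycle $C$ of $G'$ of
weight at most $\ell$, and choose $C$ with the fewest edges. Since each
$\varphi'_t$ is $\ell$-flat, no bag contains $V(C)$. Some adhesion set
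therefore separates two vertices of $C$, and so it contains two vertices $x$
and $y$ that are not consecutive on $C$. Then $xy$ is an edge of $G'$ whose
weight is at most the weight of either arc of $C$ between $x$ and $y$. It
splits $C$ into two cycles with fewer edges and weight at most $\ell$, and
$\varphi$ is non-zero on one of them. This contradiction shows that the
restriction of $\varphi$ to $G$ is $\ell$-flat.
\end{proof}

The main lemma of this section now follows.

\begin{lemma}\label{lm-lift}
If $H$ is projective-planar, then the class of $H$-minor free graphs is
liftable.
\end{lemma}

\begin{proof}
If $H$ is planar, replace it with its disjoint union with $K_5$. This graph is
projective-planar, and the class only grows. So we may assume that $H$ is not
planar. The graph $H$ embeds in every non-orientable surface and in every
orientable surface of large enough genus. Hence the surfaces in
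Theorem~\ref{thm-rs} are orientable and have bounded genus, and
Lemmas~\ref{lm-near} and~\ref{lm-glue} apply.
\end{proof}

\section{Proof of Theorem~\ref{thm-minor}}\label{sec-minor}

We apply Lemma~\ref{lm-lift} to a quotient of the graph, with a flatness
parameter that does not depend on $r$. This is why the bound is linear in $r$.

\begin{thmminor}
For every projective-planar graph $H$, there exists $C$ such that for every
integer $r\ge2$, every $H$-minor free graph with odd-girth at least $Cr$ has
circular chromatic number at most $2+2/(r-1)$.
\end{thmminor}

\begin{proof}
Take $\lambda$ from Theorem~\ref{thm-shortcut}. Let $g_0\ge2$ and $B\ge1$ be
integers given by Lemma~\ref{lm-lift} for flatness $2\lambda+1$. Set
$C=(2\lambda B+1)g_0$ and $\Delta=2\lambda Br$. Let $G$ be a connected
$H$-minor free graph with odd-girth at least $Cr$, and note that
$Cr>(\Delta+1)g_0$. Partition $G$ as in Theorem~\ref{thm-shortcut}. The
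quotient $G'$ is a minor of $G$, so it is $H$-minor free.

Each part induces a subgraph of diameter at most $\Delta$ with no odd cycle of
length at most $2\Delta+1$, so it is bipartite. Choose
$b\colon V(G)\to\{0,1\}$ that properly colors each part. For an edge $xy$
between distinct parts, set $\sigma(xy)=b(x)+b(y)+1$ modulo $2$. Take a closed
walk of $G'$ of length at most $g_0$, and represent each of its steps by an
edge of $G$. Joining these edges inside the parts gives a closed walk of $G$ of
length at most $(\Delta+1)g_0$. The parity of its length is the sum of $\sigma$
over the chosen edges, so this sum is zero. Walks of length two show that
$\sigma$ defines a signature of $G'$, and the general case shows that this
signature is $g_0$-balanced.

Let $\psi$ be a $(2\lambda+1)$-flat lift of $\sigma$ on $G'$ that is bounded by
$B$. Regard $\psi$ as a form on $G$ that vanishes inside the parts, and set
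$\varphi=\psi+db$. Then $\varphi$ is odd on every edge of $G$.

If a walk $W$ of $G$ has length at most $\Delta$, then all the parts it visits
are within distance $\lambda$ in $G'$ of the first one. By ($*$), we have
$|\psi(W)|\le\lambda B$, and $\psi(W)=0$ if $W$ is closed. A closed walk $W$ of
length $\ell>\Delta$ splits into at most $2\ell/\Delta$ walks of length at most
$\Delta$. Therefore, every closed walk $W$ of any length $\ell$ satisfies
\[
|\varphi(W)|=|\psi(W)|\le\frac{2\ell}{\Delta}\,\lambda B=\frac{\ell}{r}.
\]

We finish with the potential argument that goes back to Minty~\cite{Min62}.
Give each directed edge $uv$ the cost $1+r\varphi(uv)$. No closed walk has
negative cost, so we can let $\pi(v)$ be the minimum cost of a walk from a
fixed vertex to $v$. Considering an edge $uv$ in both directions gives
\[
|\pi(v)-\pi(u)-r\varphi(uv)|\le1.
\]
Since $\varphi(uv)$ is odd, $\pi$ modulo $2r$ is a $(2r,r-1)$-coloring of $G$.
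\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-all}]
Part (i) is Theorem~\ref{thm-minor} with $r=\lfloor g/C\rfloor$, and part (iii)
follows from~\cite{Erd59}. In part (ii), the graphs $M_{n,1}$ of
Lemma~\ref{lm-lower} show that $\chi_c(\G,g)\ge4$.

For the upper bound, apply Theorem~\ref{thm-asdim} with $\rho=11$ to a graph
$G\in\G$ with odd-girth greater than $2D+11$. Each component of the subgraph
induced by the vertices within distance $5$ of $V_i$ lies in a ball of radius
$D+5$. So this subgraph has a proper coloring $b_i$ with colors $\pm1$. Set
$x_i(v)=b_i(v)(5-\dist(v,V_i))$ on this subgraph and $x_i(v)=0$ elsewhere, and
let $x_4=-x_1-x_2-x_3$. For each edge $uv$, we have $|x_i(u)+x_i(v)|\le1$ for
$i\le3$, and hence $|x_4(u)+x_4(v)|\le3$. At each vertex $v$, the four integers
$x_i(v)$ sum to zero and one of them is $\pm5$, so $x_j(v)\ge2$ for some $j$.
Coloring $v$ with such a $j$ gives a proper $4$-coloring.
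\end{proof}

The last argument also explains the remark on Assouad--Nagata dimension made in
the introduction. For tree-width at most $k$, the results of~\cite{Dis23,Liu23}
give a partition as in Theorem~\ref{thm-asdim} into only two sets, with $D$ at
most $\rho$ times a constant depending on $k$. If the radius $5$ is replaced by
$r$, then $(x_1,x_2)$ maps the graph to the boundary of a square of side $2r$
and sends adjacent vertices to nearly antipodal points. This is a circular
coloring of ratio $2+O(1/r)$.

Two quantitative questions remain open. As $k\to\infty$ and
$\varepsilon\to0$, our proofs give
\[
(1-o(1))\,\frac{k}{\varepsilon}\le g(k,\varepsilon)\le
(8+o(1))\,\frac{k}{\varepsilon},
\]
and we do not know the right constant. In Theorem~\ref{thm-minor}, the linear
dependence on $r$ is optimal as soon as the class contains all cycles, but our
constant $C$ is very large. We do not know whether it can be taken polynomial
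in the order of $H$.

\end{document}
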